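\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The generalized Minkowski inequality on arbitrary domains]
{The generalized Minkowski inequality for Hessian potentials of arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le k<n/2$. We show that the generalized Minkowski inequality, proved by L.~Xiao for $(k-1)$-convex starshaped domains and exponents $\beta\ge\frac{n-2k}{n-k}$, holds for every bounded open set with $C^2$ boundary. We also obtain a sharp $L^p$ curvature inequality for these sets. For $k\ge2$, we prove that on uniformly convex domains the inequality, written for power means, holds exactly when $\beta\ge1-k$, and that this larger range fails for $(k-1)$-convex starshaped domains.
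\end{abstract}

\maketitle

\section{Introduction}

In \cite{X}, Xiao studied, for $1\le k<\frac n2$, the exterior problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&S_k(D^2u)=0\ \ \text{in }\R^n\setminus\bar\Omega\\
&u=-1\ \ \text{on }\p\Omega\\
&u(x)\to0\ \ \text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
Here $S_j$ is the $j$-th elementary symmetric function of the eigenvalues of a matrix. We write $\Gamma_j=\{S_1>0,\dots,S_j>0\}$ for the G{\aa}rding cone, $\kappa$ for the principal curvature vector of a hypersurface, and $\s_j=S_j(\kappa)$. Throughout,
\[
\al=\frac nk-2,\qquad \beta_0=\frac{\al}{\al+1}=\frac{n-2k}{n-k},\qquad c_0=\binom{n-1}{k-1}|\Sn|.
\]

\begin{theorem}[Theorem 1.2 and Corollary 1.1 of \cite{X}]\label{thmX}
Suppose that $\Omega$ is smooth and strictly starshaped, with $\kappa\in\Gamma_{k-1}$ on $\p\Omega$. Then \eqref{P} has a $k$-admissible solution $u\in C^{1,1}(\R^n\setminus\Omega)$, which is asymptotic to $-\gamma|x|^{-\al}$ for some $\gamma>0$. With $R=\gamma^{1/\al}$, for all $\beta\ge\beta_0$,
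\begin{equation}\label{M}
\int_{\p\Omega}|Du|^{k+\beta}\s_{k-1}\ \ge\ c_0\,\al^{k+\beta}R^{\,n-2k-\beta},
\end{equation}
and only balls give equality.
\end{theorem}

For $k=1$, Agostiniani--Mazzieri \cite{AM} proved \eqref{M} with no geometric assumption. The $L^p$-Minkowski inequality of Agostiniani--Fogagnolo--Mazzieri \cite{AFM} needs none either. Our main result removes both assumptions of Theorem \ref{thmX} for every $k$. Solutions are understood in the following sense.

\begin{definition}
Let $F(A)=\sup\{t: A-tI\in\Gamma_k\}$. A continuous function $w$ is \textbf{$k$-admissible} if $F(D^2w)\ge0$ in the viscosity sense. It is a \textbf{supersolution} if $F(D^2w)\le0$ in the viscosity sense, and a \textbf{solution} if both hold.
\end{definition}

\begin{theorem}\label{thm1}
Let $1\le k<\frac n2$, and let $\Omega\subset\R^n$ be any nonempty bounded open set with $C^2$ boundary. Then \eqref{P} has a unique solution $u$. It is Lipschitz, it is differentiable from the outside at every point of $\p\Omega$, and it is real analytic near infinity, where it is asymptotic to $-\gamma|x|^{-\al}$ with $\gamma=R^\al>0$.

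For every $\beta\ge\beta_0$, inequality \eqref{M} holds, its integrand is nonnegative, and
\begin{equation}\label{Lp}
\int_{\p\Omega\cap\{\kappa\in\Gamma_k\}}\Big(\frac{k}{n-k}\,\frac{\s_k}{\s_{k-1}}\Big)^{k+\beta}\s_{k-1}\ \ge\ c_0\,R^{\,n-2k-\beta}.
\end{equation}
If $\R^n\setminus\bar\Omega$ is connected, equality holds in \eqref{M} or in \eqref{Lp} if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}\label{rem}
For $k\ge2$ the solution need not be $C^1$ in $\R^n\setminus\bar\Omega$, even if $\kappa\in\Gamma_{k-1}$. Let $\Omega$ be a thin tube around $\mathbb S^{n-k}\times\{0\}\subset\R^{n-k+1}\times\R^{k-1}$, and let $K$ be its closed convex hull. Admissible functions are subharmonic on $(n-k+1)$-planes, so $u=-1$ on $K$. On the other hand, $u\ge-1+c\dist(\cdot,K)$ near $K$, by comparison in a large ball. Hence $u$ has a corner along $\p K\setminus\bar\Omega$. The regularity on which the proof of Theorem \ref{thmX} rests is therefore not available.
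\end{remark}

We next turn to the range of $\beta$. Under the assumptions of Theorem \ref{thmX},
\[
d\mu=c_0^{-1}(\al\gamma)^{-k}|Du|^k\s_{k-1}\,dA
\]
is a probability measure on $\p\Omega$, see Lemma \ref{lem-id}. Let $M_\beta=(\int|Du|^\beta d\mu)^{1/\beta}$, with $M_0=\exp\int\log|Du|\,d\mu$. Then \eqref{M} reads
\begin{equation}\label{PM}
M_\beta\ \ge\ \al/R,
\end{equation}
and this statement becomes stronger as $\beta$ decreases.

\begin{theorem}\label{thm2}
Let $2\le k<\frac n2$. Inequality \eqref{PM} holds for all smooth, bounded, uniformly convex domains if and only if $\beta\ge1-k$. In this range only balls give equality. In particular, \eqref{M} holds on such domains for every $\beta>0$.
\end{theorem}

One would like to have the range of Theorem \ref{thm2} without convexity. This is false.

\begin{theorem}\label{thm3}
Let $2\le k<\frac n2$. There are a smooth, strictly starshaped domain with $\kappa\in\Gamma_{k-1}$ and a number $\beta_1>1-k$ such that \eqref{PM} fails for all $\beta\le\beta_1$.
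\end{theorem}

Thus the best exponent in the class of Theorem \ref{thmX} lies in $(1-k,\beta_0]$. We do not determine it. For $k=1$, a related failure on nonconvex domains underlies the snowflakes of Wolff \cite{W}.

Problem \eqref{P} was solved independently by Ma--Zhang \cite{MZ} for convex, strictly $(k-1)$-convex domains. Yin--Zhou \cite{YZ} found a family of monotone quantities on starshaped domains, and Z.~Zhang \cite{Z} treated the overdetermined problem on such domains. The weighted inequalities in \cite{MZ,YZ} also assume $\beta\ge\beta_0$. For uniformly convex domains, smoothness of $u$ and convexity of its level sets were proved recently in \cite{ZZ}; see also \cite{BM}. We use this for Theorem \ref{thm2}. To our knowledge, for $k\ge2$ all earlier versions of \eqref{M} require starshapedness together with a curvature condition.

The paper is organized as follows. In Section \ref{s2} we approximate \eqref{P} by obstacle problems on all of $\R^n$. This is the main point of the proof of Theorem \ref{thm1}. The approximate solutions are $C^{1,1}$ whatever the shape of $\Omega$, and they coincide with an explicit function wherever they fail to solve the equation. Section \ref{s3} describes their behavior at infinity. In Section \ref{s4} we put the monotonicity formula in a divergence form that allows critical points, and deduce \eqref{M} and \eqref{Lp}. Section \ref{s5} treats the equality case by a unique continuation argument. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{s6} and \ref{s7}.

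\section{The approximate problem}\label{s2}

We use the following standard facts; see \cite{TW}. The function $F$ is concave, nondecreasing and homogeneous of degree one. The restriction of a matrix in $\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. Admissible functions are subharmonic, and their class is closed under sums, maxima, mollification and locally uniform limits. A supersolution which dominates an admissible function on the boundary of an open set, and at infinity, dominates it inside. (To see this, mollify the admissible function and add $\delta|x|^2$ on a bounded part of the set.)

We call $A\in\p\Gamma_k$ \emph{elliptic} if the matrix $S_k^{ij}(A)=\p S_k/\p A_{ij}$ is positive definite. Near such a matrix $F$ is analytic and uniformly elliptic. The function
\[
U(x)=-|x|^{-\al}
\]
is a solution in $\R^n\setminus\{0\}$ with elliptic Hessian. We fix $r_0$ such that $B_{r_0}$ contains the closed $1$-neighborhood of $\Omega$. We denote by $d$ the signed distance to $\p\Omega$, positive outside.

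\subsection{The exterior solution}
Suppose that $-1\le\phi\le0$, that $\phi=-1$ on $\bar\Omega$, and that $\phi=0$ outside $B_{r_0}$. Set
\[
P\phi=\sup\{w:\ w\text{ is admissible in }\R^n,\ w\le\phi\}.
\]
Then $P\phi\ge\max\{-1,r_0^\al U\}$, so $P\phi\to0$ at infinity. If $P\phi$ is continuous, Perron's argument shows that it is admissible, and that it is a solution in any open set where $\phi$ is continuous and $P\phi<\phi$.

\begin{lemma}[\textbf{Existence}]\label{lem-ex}
The function $u=P(-1_{\bar\Omega})$ is negative, Lipschitz and admissible in $\R^n$. It is the unique solution of \eqref{P}.
\end{lemma}

\begin{proof}
Let $\Omega$ satisfy the interior ball condition with radius $r$. Comparison with the radial solutions outside these balls gives
\[
u\le-\Big(\frac r{r+d_+}\Big)^\al\le-1+\frac\al r\,d_+.
\]
So if $w$ is a competitor, then so is $w(\cdot+e)-\frac\al r|e|$ for every $e\in\R^n$. Hence $u$ is Lipschitz. Uniqueness follows by comparison.
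\end{proof}

For $y\in\p\Omega$, let $q_0(y)$ be the upper limit of $(u(x)+1)/d(x)$ as $x\to y$, $x\notin\bar\Omega$. The function $q_0$ is bounded and upper semicontinuous. Part (i) below is a familiar argument from free boundary theory; compare \cite[Chapter 11]{CS}.

\begin{lemma}[\textbf{Behavior on $\p\Omega$}]\label{lem-bd}
Let $y\in\p\Omega$, with outer normal $\nu$.
\begin{itemize}
\item[(i)] $u(x)+1=q_0(y)\langle x-y,\nu\rangle_++o(|x-y|)$. In particular $|Du|=q_0$ on $\p\Omega$.
\item[(ii)] If $\kappa(y)\notin\bar\Gamma_{k-1}$, then $u=-1$ near $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $y=0$ and $\nu=e_n$. Let $w$ be a locally uniform limit of $w_i=(u(r_i\,\cdot)+1)/r_i$, where $r_i\to0$. Then $0\le w\le q_0(0)(x_n)_+$. Suppose that $w(x^*)<q_0(0)x^*_n$ at some point, and put $L=|x^*|$.

Let $H_i\ge w_i$ be the harmonic function in $B_L\setminus r_i^{-1}\bar\Omega$ with boundary values $w_i$. The $H_i$ converge to the harmonic function $H$ in the half ball with boundary values $w$. Hopf's lemma gives $\p_nH(0)<q_0(0)$. Since the $H_i$ are uniformly $C^{1,1/2}$ up to the boundary near $0$, we get $\p_nH_i(0)<q_0(0)$ for large $i$. This contradicts the definition of $q_0(0)$.

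(ii) Choose $\eta,r>0$ so small that the level sets of $g=d+\eta|x-y|^2$ have $\kappa\notin\bar\Gamma_{k-1}$ in $\bar B_r(y)$. Then $D^2(f(g))\notin\bar\Gamma_k$ whenever $f'>0$, so $u+1-f(g)$ has no interior maximum. If also $f>0$ and $f(\eta r^2)=1$, this function is negative on $\p B_r(y)$, and hence in $B_r(y)$. We can take $f(\eta r^2/2)$ as small as we like, so $u=-1$ near $y$.
\end{proof}

\subsection{The obstacle problem}
Fix a smooth positive function $a$ on $\R^n$ with $a>q_0$ on $\p\Omega$, and put $\rho=ad$. By compactness there are $\theta<1$ and $\delta_0<1$ such that, on the collar $\{0\le d\le\delta_0\}$, the function $\rho$ is $C^2$, $D\rho\ne0$, $\rho<1$ and $u+1\le\theta\rho$. Let $0\le\zeta\le1$ be a smooth cutoff which equals $1$ on $\{d\le\delta_0/2\}$ and is supported in $\{d<\delta_0\}$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi''>0$ on $(0,1)$, and $\chi'=1$ on $[1,\infty)$. Define
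\[
\chi_\e(t)=\e\chi(t/\e),\qquad \phi_\e=\zeta\,(-1+\chi_\e(\rho)),\qquad v_\e=P\phi_\e,
\]
and let $\mathcal C_\e=\{v_\e=\phi_\e\}\setminus\bar\Omega$. The use of $C^{1,1}$ envelopes and their contact sets follows pluripotential theory; see for instance \cite{Be}.

\begin{lemma}\label{lem-ob}
We have $v_\e\in C^{1,1}(\R^n)$ and $u-\e\le v_\e\le u$. The function $v_\e$ is a solution outside $\bar\Omega\cup\mathcal C_\e$, and $\mathcal C_\e\subset\{0<\rho\le C\e\}$ with $C$ independent of $\e$.
\end{lemma}

\begin{proof}
Translating competitors shows that $v_\e$ is Lipschitz. Since $\phi_\e$ is $C^2$, the function $\frac12(v_\e(\cdot+e)+v_\e(\cdot-e))-C(\e)|e|^2$ is a competitor. So $v_\e$ is semiconcave. It is also subharmonic, and therefore $C^{1,1}$.

From $\chi_\e(t)\ge t-\e$ we get, on the collar,
\[
\phi_\e-u\ge\zeta(1-\theta)\rho+(1-\zeta)|u|-\e\ge c\rho-\e.
\]
Beyond the collar $\phi_\e=0>u$. Hence $u-\e\le v_\e$, while $v_\e\le u$ by the definition of $u$. On $\mathcal C_\e$ we have $\phi_\e\le u$, so $c\rho\le\e$ there.
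\end{proof}

At a point where a function $v$ is twice differentiable and $Dv\ne0$, we write $q=|Dv|$ and $\nu=Dv/q$. We let $\kappa$ be the eigenvalues of $q^{-1}D^2v|_{\nu^\perp}$, and abbreviate $S_j=S_j(D^2v)$.

For small $\e$, at almost every point of $\mathcal C_\e$ the first two derivatives of $v_\e$ are those of $\chi_\e(\rho)$. Thus
\[
q=\chi_\e'|D\rho|>0,\qquad D^2v_\e=\chi_\e'D^2\rho+J\,\nu\otimes\nu,\qquad J:=\chi_\e''|D\rho|^2.
\]
In particular $\kappa$ is the curvature vector of a level set of $\rho$. Uniformly in $\e$,
\begin{equation}\label{contact}
\kappa\in\bar\Gamma_{k-1},\quad|\kappa|+q\le C,\quad S_j=Jq^{j-1}\s_{j-1}+O(q^j)\quad\text{a.e. on }\mathcal C_\e.
\end{equation}
Finally, let $s>1$ and let $\Theta\ge0$ be continuous. Enlarge $\mathcal C_\e$ to the whole collar, apply the coarea formula to $\rho$, and take $\chi_\e'(\rho)\in(0,1)$ as a new variable. This gives
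\begin{equation}\label{conc}
\limsup_{\e\to0}\int_{\mathcal C_\e}Jq^{s-2}\,\Theta(q,\kappa)\,dx\le\int_{\p\Omega}\int_0^{a}t^{s-2}\,\Theta(t,\kappa)\,dt\,dA.
\end{equation}

\section{Asymptotic behavior at $\infty$}\label{s3}

We use Savin's small perturbation theorem \cite[Theorem 1.1]{Sa}, combined with standard elliptic regularity, in the following form.

\begin{lemma}\label{lem-savin}
Let $A\in\p\Gamma_k$ be elliptic. There are $\eta,C>0$ with the following property. Let $w$ be a solution in $B_1$, or a smooth admissible function with $S_k(D^2w)$ equal to a constant in $(0,\eta)$. If $|w-\frac12\langle Ax,x\rangle|\le\eta$ in $B_1$, then $w$ is analytic in $B_{1/2}$ and $\|w\|_{C^3(B_{1/2})}\le C$.
\end{lemma}

By rescaling, the lemma applies in small balls whenever $w$ is uniformly close to a smooth solution with elliptic Hessian.

\begin{lemma}\label{lem-as}
Let $v=u$ or $v=v_\e$. There is $\gamma_v>0$ such that $r^\al v(r\,\cdot)\to\gamma_vU$ in $C^2_{loc}(\R^n\setminus\{0\})$ as $r\to\infty$. There is $r_1$, independent of $a$ and $\e$, such that $v$ is analytic and $Dv\ne0$ in $\{|x|>r_1\}$. As $\e\to0$, we have $\gamma_{v_\e}\to\gamma:=\gamma_u$, and $v_\e\to u$ in $C^2_{loc}(\{|x|>r_1\})$.
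\end{lemma}

\begin{proof}
For $r\ge r_0$, let $m(r)$ and $M(r)$ be the minimum and the maximum of $v/U$ on $\p B_r$. By comparison, $m$ is positive and nondecreasing, and $M\le r_0^\al$ is nonincreasing.

We now use Alexandrov reflection. If $|y|\ge|x|+2r_0$, the half space of points closer to $y$ than to $x$ does not meet $B_{r_0}$. Comparing $v$ with its reflection in this half space gives $v(x)\le v(y)$. Hence $M(r+2r_0)\le(1+2r_0/r)^\al m(r)$. So $m$ and $M$ have a common limit $\gamma_v$, and
\[
|v/U-\gamma_v|\le C(n,k,r_0)/|x|\qquad\text{for }|x|\ge3r_0.
\]
Since $\gamma\le\gamma_v\le r_0^\al$ and $|v_\e-u|\le\e$, all the claims follow from this estimate and Lemma \ref{lem-savin}.
\end{proof}

\section{The monotonicity quantity}\label{s4}

Let $T_j$ be the matrix $(S_j^{il}(D^2v))$. We recall that
\begin{equation}\label{newton}
\tr(T_jD^2v)=jS_j,\qquad T_jD^2v=S_jI-T_{j+1},\qquad T_j(\nu,\nu)=q^{j-1}\s_{j-1}.
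\end{equation}
For $v\in C^{1,1}$, mollification shows that $T_j$ is divergence free in the sense of distributions. Let $g(q)$ be smooth and vanish near $q=0$, and put $X_j[g]=g\,q^{-j}\,T_jDv$. Since $Dq=D^2v\,\nu$, \eqref{newton} gives
\begin{equation}\label{div}
\dv X_j[g]=g'q^{1-j}S_j+(jg-qg')\s_j,\qquad X_j[g]\cdot Dv=qg\,\s_{j-1}.
\end{equation}
Set $Q=\s_{k+1}-q^{-k-1}S_{k+1}$. The next lemma is a form of the Kato inequality in \cite{X}.

\begin{lemma}[\textbf{Kato's inequality}]\label{lem-kato}
Suppose that $q>0$ and $D^2v\in\p\Gamma_k$ at a point. Then
\[
Q-2\lambda\s_k+\lambda^2\s_{k-1}\ge0\ \text{ for all }\lambda\in\R,\qquad(k-1+\beta_0)Q\ge(k+1)\s_{k+1}.
\]
If $D^2v$ is elliptic, all $\kappa_i$ are positive, and the second inequality is an equality, then all $\kappa_i$ are equal and $Dq$ is parallel to $Dv$.
\end{lemma}

\begin{proof}
By \eqref{newton} and $S_k=0$,
\[
q^{k+1}(Q-2\lambda\s_k+\lambda^2\s_{k-1})=T_k(Dq+\lambda Dv,Dq+\lambda Dv)\ge0.
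\]
Hence $Q\ge0$ and $\s_k^2\le Q\s_{k-1}$. Newton's inequality in $n-1$ variables reads
\[
(k+1)\s_{k+1}\s_{k-1}\le(k-1+\beta_0)\s_k^2.
\]
This proves the second inequality, with its equality case, when $\s_{k-1}>0$. If $\s_{k-1}=0$, then $\s_k=0$. For a real vector this forces $\s_{k+1}=0$.
\end{proof}

Fix $\beta\ge\beta_0$. Put $s=k+\beta>1$, $b=\beta/\beta_0$, $\tau=-v\in(0,1]$, $\lambda=q/(\beta_0\tau)$, and
\[
N[v]=(k-1+\beta_0)Q-(k+1)\s_{k+1}+(\beta-\beta_0)(Q-2\lambda\s_k+\lambda^2\s_{k-1}).
\]
By Lemma \ref{lem-kato}, $N[v]\ge0$ where $v$ is a solution. We define
\[
\mathcal D=\beta\int_{|x|>r_1}(1+u)|u|^{1-b}|Du|^{s-1}N[u]\,dx\ \ge0.
\]

\begin{proposition}\label{prop}
Each of the integrals
\[
\int_{\p\Omega}|Du|^s\s_{k-1},\qquad\int_{\p\Omega\cap\{\kappa\in\Gamma_k\}}\Big(\frac{\beta_0\s_k}{\s_{k-1}}\Big)^s\s_{k-1}
\]
is at least $c_0\al^s\gamma^{k-\beta/\al}+\mathcal D$.
\end{proposition}

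\begin{proof}
\textbf{Step 1. Two vector fields.} Let $v=v_\e$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Put $\eta_\delta(q)=\eta(q/\delta)$ and $g=q^{s-1}\eta_\delta$. With $X=X_k[qg]$ and $Y=X_{k+1}[g]$, set
\[
Z=\tau^{1-b}(\beta_0\tau Y-X),\qquad V=\tau^{-b}X+b(\tau^{-1}-1)Z.
\]
Apart from the cutoff, the fluxes of $Z$ and $V$ through regular level sets are quantities of the type considered in \cite{X,MZ,YZ}. By \eqref{div},
\begin{align*}
\dv X&=E-\beta qg\s_k,\qquad E:=(qg)'q^{1-k}S_k-q^{s+1}\eta_\delta'\s_k,\\
\dv Y&=-qg'Q+(k+1)g\s_{k+1}.
\end{align*}
Using $D\tau=-Dv$ and $qg'=(s-1)g+q^s\eta'_\delta$, we obtain
\begin{align}
\dv Z&=-\beta_0\tau^{2-b}\big(gN[v]+q^s\eta_\delta'Q\big)-\tau^{1-b}E,\label{dZ}\\
\dv V&=\tau^{-b}E+b(\tau^{-1}-1)\dv Z.\label{dV}
\end{align}

\textbf{Step 2. Integration.} We integrate \eqref{dZ} and \eqref{dV} over $B_r$, let $\delta\to0$, and then let $r\to\infty$.

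Near $\bar\Omega$ all the fields vanish, since $Dv=0$ on $\bar\Omega$.

Outside $\bar\Omega\cup\mathcal C_\e$ we have $S_k=0$, $Q\ge0$ and $N[v]\ge0$. Since $q^k\s_k$ is bounded, $|E|\le C(\e)\delta^\beta$ there. Up to errors which vanish as $\delta\to0$, we therefore have
\[
\dv Z\le0,\qquad\dv V\le-\beta(1-\tau)\tau^{1-b}gN[v]\le0.
\]

On $\mathcal C_\e$, \eqref{contact} gives $Q=-J\s_k/q+O(1)$. So, uniformly in $\e$ and $\delta$,
\[
E=J(qg)'\s_{k-1}+O(1),\qquad \dv Z=\tau^{1-b}J\big(\beta_0\tau g'\s_k-(qg)'\s_{k-1}\big)+O(1).
\]
Here $0\le g'\le Cq^{s-2}$, and $\int_{\mathcal C_\e}Jq^{s-2}\le C$ by \eqref{conc}. Thus dominated convergence applies as $\delta\to0$. Moreover $|\mathcal C_\e|\le C\e$, and $1-\tau\le C\e$ on $\mathcal C_\e$.

For the function $\gamma_vU$ and $\eta_\delta=1$, the field $Z$ vanishes, and the flux of $\tau^{-b}X$ through every sphere $\p B_r$ is $c_0\al^s\gamma_v^{k-\beta/\al}$. By Lemma \ref{lem-as} and homogeneity, for our $v$ the flux of $V$ tends to this number and the flux of $Z$ tends to $0$.

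Let $\mathcal D_\e$ be defined as $\mathcal D$, with $v_\e$ in place of $u$. We have shown that
\begin{align}
c_0\al^s\gamma_{v_\e}^{k-\beta/\al}+\mathcal D_\e&\le s\int_{\mathcal C_\e}Jq^{s-1}\s_{k-1}+C\e,\label{one}\\
0&\le\int_{\mathcal C_\e}Jq^{s-2}\big((s-1)\beta_0\s_k-sq\s_{k-1}\big)+C\e.\label{two}
\end{align}

\textbf{Step 3. The limit $\e\to0$.} Let $\s_j^+$ equal $\s_j$ on $\Gamma_j$ and $0$ elsewhere. This is a continuous function of $\kappa$. On $\bar\Gamma_{k-1}$ we have $\s_{k-1}=\s_{k-1}^+$ and $\s_k\le\s_k^+$. By Lemma \ref{lem-as} and Fatou's lemma, $\liminf\mathcal D_\e\ge\mathcal D$. So \eqref{one} and \eqref{conc} give
\[
c_0\al^s\gamma^{k-\beta/\al}+\mathcal D\le\int_{\p\Omega}a^s\s_{k-1}^+.
\]
The left side does not depend on $a$. Since $q_0$ is upper semicontinuous, we may let $a$ decrease to $q_0$. By Lemma \ref{lem-bd}, $q_0^s\s_{k-1}^+=|Du|^s\s_{k-1}$. This proves the first bound.

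For the second, add $s$ times \eqref{two} to \eqref{one} and use \eqref{conc} again:
\[
c_0\al^s\gamma^{k-\beta/\al}+\mathcal D\le\int_{\p\Omega}\int_0^\infty s(s-1)t^{s-2}\big(\beta_0\s_k^+-t\s_{k-1}^+\big)_+\,dt\,dA.
\]
The inner integral equals $(\beta_0\s_k/\s_{k-1})^s\s_{k-1}$ if $\kappa\in\Gamma_k$, and $0$ otherwise.
\end{proof}

Since $\gamma^{k-\beta/\al}=R^{n-2k-\beta}$ and $\beta_0/\al=k/(n-k)$, we have proved \eqref{M} and \eqref{Lp}.

\section{The equality case}\label{s5}

Equality will show at first only that $u$ is radial near infinity. To continue this inward we need a second derivative bound. Its proof adapts the Pogorelov estimate of Chou--Wang \cite{CW}, with a splitting of indices as in \cite{Ur}.

\begin{lemma}[\textbf{$C^{1,1}$ bound outside a ball}]\label{lem-c11}
If $\bar\Omega\subset\bar B_{\bar r}$, then $u\in C^{1,1}_{loc}(\{|x|>\bar r\})$.
\end{lemma}

\begin{proof}
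Take $\bar r<r_2<r_3<r_4<r_5$, with $r_4$ so large that $u$ is smooth with elliptic Hessian near $\p B_{r_4}$. Let $\underline w_j$ be the sum of $|x|^2/j$ and the mollification of $u$ at scale $1/j$. Then $S_k(D^2\underline w_j)\ge j^{-k}$.

By Guan's theorem \cite{G}, the nondegenerate Dirichlet problem on a smooth bounded domain has a smooth admissible solution whenever it has a smooth admissible subsolution with the same boundary values. So we can solve $S_k(D^2w_j)=j^{-k}$ in $B_{r_5}\setminus\bar B_{r_2}$ with boundary values $\underline w_j$. By comparison, $w_j\to u$ uniformly. The interior gradient estimate \cite[Theorem 3.2]{CW} bounds $|Dw_j|$ on $\{r_3\le|x|\le r_4\}$, and Lemma \ref{lem-savin} bounds $|D^2w_j|$ on $\p B_{r_4}$. Both bounds are uniform for large $j$.

Write $w=w_j$ and $\varphi=|x|^2-r_3^2$. Choose $A>0$, independent of $j$, with $4A|Dw|^2\le1$. Suppose that
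\[
4\log\varphi+\log w_{ee}+\tfrac A2|Dw|^2,\qquad|e|=1,\quad r_3<|x|\le r_4,
\]
has an interior maximum. At that point we may take $e=e_1$ and $D^2w=\operatorname{diag}(\lambda_i)$, with $\lambda_1$ the largest eigenvalue. Put $f_i=S_k^{ii}$, $a_i=\varphi_i/\varphi$ and $b_i=w_{11i}/\lambda_1$. Then
\begin{equation}\label{crit}
4a_i+b_i+Aw_i\lambda_i=0.
\end{equation}
Let $\mathcal I=\{i:\lambda_i>-\lambda_1/7,\ f_i>7f_1\}$. Differentiating the equation twice and using the concavity of $S_k^{1/k}$, we find
\[
\sum_if_iw_{11ii}\ge2\sum_{i\in\mathcal I}\frac{f_i-f_1}{\lambda_1-\lambda_i}w_{11i}^2\ge\frac32\lambda_1\sum_{i\in\mathcal I}f_ib_i^2.
\]
Since $\varphi_{ii}>0$, the second derivative test gives
\[
0\ge\sum_if_i\big(A\lambda_i^2-4a_i^2-b_i^2\big)+\frac32\sum_{i\in\mathcal I}f_ib_i^2.
\]
For $i\in\mathcal I$, \eqref{crit} yields $4a_i^2\le\frac12b_i^2+\frac A8\lambda_i^2$. For $i\notin\mathcal I$, it yields $b_i^2\le32a_i^2+\frac A2\lambda_i^2$, and in this case $f_i\lambda_1^2\le49\sum_lf_l\lambda_l^2$. Therefore
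\[
0\ge\Big(\frac A2-\frac{C}{\varphi^2\lambda_1^2}\Big)\sum_lf_l\lambda_l^2.
\]
So $\varphi^4w_{ee}\le C$ on the annulus, uniformly in $j$. Together with $\Delta w\ge0$, this proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Balls give equality. Conversely, equality in \eqref{M} or \eqref{Lp} forces $\mathcal D=0$. By Lemmas \ref{lem-as} and \ref{lem-kato}, the level sets of $u$ near infinity are spheres on which $|Du|$ is constant. They move with constant normal speed, so they are concentric. After a translation, $u=\gamma U$ near infinity.

Let $\bar r=\max_{\bar\Omega}|x|$, and let $r_*\ge\bar r$ be the least number such that $u=\gamma U$ for $|x|\ge r_*$. We claim that $r_*=\bar r$.

If not, fix $r'\in(\bar r,r_*)$. For a rotation $O$, consider the admissible function
\[
\tfrac12(u\circ O+u\circ O^{-1})+C|O-I|^2(|x|^2-r_*^2).
\]
It equals $u$ on $\p B_{r_*}$. By Lemma \ref{lem-c11}, it is at most $u$ on $\p B_{r'}$ if $C$ is large. By comparison, $w=u-\gamma U$ satisfies
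\begin{equation}\label{rot}
w\circ O+w\circ O^{-1}-2w\le2C|O-I|^2(r_*^2-|x|^2)_+\qquad\text{for }|x|\ge r'.
\end{equation}

Let $x_0\in\p B_{r_*}$, say $x_0=r_*e_n$. By Lemma \ref{lem-c11}, the functions $t^{-2}w(x_0+tx)$ are locally bounded in $C^{1,1}$ as $t\to0$. Any limit $\bar w$ satisfies $|\bar w|\le C(x_n)_-^2$. Taking rotations with $|O-I|=O(t)$ in \eqref{rot}, we see that $\bar w$ is concave on each horizontal hyperplane. It is bounded there, so it depends only on $x_n$.

With $A=\gamma D^2U(x_0)$, the function $\frac12\langle Ax,x\rangle+\bar w(x_n)$ is a solution. Hence $S_k^{nn}(A)\bar w''=0$ almost everywhere, and $\bar w=0$. We have shown that $w=o(|x-x_0|^2)$. By Lemma \ref{lem-savin}, $w$ is analytic near $x_0$, so it vanishes near $x_0$. Since $x_0$ was arbitrary, this contradicts the choice of $r_*$.

It follows that $u=-1$ on $\p B_{\bar r}$, and so $u=\max\{-1,\gamma U\}$. For small $\eta>0$, the strictly convex function $-1+\eta(|x|^2-\bar r^2)$ touches $u$ from below along $\p B_{\bar r}$. Thus $u$ is not a supersolution at any point of this sphere, and $\p B_{\bar r}\subset\bar\Omega\subset\bar B_{\bar r}$. If $\R^n\setminus\bar\Omega$ is connected, then $\Omega=B_{\bar r}$.
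\end{proof}

\section{The optimal range for convex domains}\label{s6}

From now on $k\ge2$. On $\p\Omega$ we write $q=|Du|$ and $h=\langle x,\nu\rangle$, and we set $I_s=c_0^{-1}\int_{\p\Omega}q^s\s_{k-1}$. We begin with the flux identity and the Pohozaev identity.

\begin{lemma}\label{lem-id}
If $\Omega$ is smooth and $u\in C^{1,1}(\R^n\setminus\Omega)$, then
\[
I_k=(\al\gamma)^k,\qquad c_0^{-1}\int_{\p\Omega}hq^{k+1}\s_{k-1}=\al I_k.
\]
\end{lemma}

\begin{proof}
The field $T_kDu$ is divergence free. Its normal trace on $\p\Omega$ is $q^k\s_{k-1}$. To see this, approximate $u$ in $W^{2,p}$, with $p$ large, by smooth functions that are constant on $\p\Omega$. Its flux at infinity is $c_0(\al\gamma)^k$, which gives the first identity.

For $z=x\cdot Du$, the field $T_kDz=T_kDu-T_{k+1}x$ is divergence free as well, because $\tr T_{k+1}=(n-k)S_k=0$. Hence so is $(u+1)T_kDz-zT_kDu$. Its flux is $-\al c_0I_k$ at infinity and $-\int hq^{k+1}\s_{k-1}$ through $\p\Omega$.
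\end{proof}

Let $\Omega$ be smooth and uniformly convex. By \cite[Lemma 6.1]{ZZ}, $u$ is smooth up to $\p\Omega$, $Du\ne0$, and the level sets of $u$ are closed hypersurfaces with positive principal curvatures.

Let $W_j$ be the mean over $\Sn$ of the $j$-th elementary symmetric function of the principal radii of $\p\Omega$, normalized to equal $1$ for the unit ball. Put $m=n-k$. Then
\[
I_0=W_m,\qquad\int_{\p\Omega}\s_k=(\al+1)c_0W_{m-1}.
\]
For $\Omega_r=\Omega+B_r$ we have $W_m(\Omega_r)=\sum_j\binom mjW_jr^{m-j}$, and the $m$-th root of this polynomial is concave in $r$. Also, $W_1^2=W_2$ only for balls. See \cite[Chapter 7]{Sch} for these facts.

The next lemma extends the boundary inequality of \cite{MZ} to $\beta=1-k$. Its proof uses parallel bodies, as in the capacity bounds of P\'olya--Szeg\H{o} \cite{PS}.

\begin{lemma}\label{lem-ps}
We have $\int_{\p\Omega}q\,\s_{k-1}\le\beta_0\int_{\p\Omega}\s_k$, with equality only for balls.
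\end{lemma}

\begin{proof}
Let $u_r$ and $\gamma(r)$ correspond to $\Omega_r$, and let $T=T_k(D^2u)$. Outside $\Omega_r$, G{\aa}rding's inequality gives
\[
\dv\big((u+1)TDu_r-u_rTDu\big)=(u+1)\tr(TD^2u_r)\ge0.
\]
Comparing the fluxes at infinity and through $\p\Omega_r$, we get
\[
c_0I_k\Big(\frac{\gamma(r)}\gamma-1\Big)\ge\int_{\p\Omega_r}(u+1)\,|Du_r|\,T(\nu,\nu).
\]
For each $x\in\p\Omega$, the interior ball condition provides a translate of $(1+Cr)\Omega$ which contains $\Omega_r$ and touches it at $x+r\nu$. By comparison, $|Du_r|(x+r\nu)\ge q(x)/(1+Cr)$. So the right side is at least $rc_0I_{k+1}+o(r)$. By H\"older's inequality,
\[
\liminf_{r\downarrow0}\frac1r\Big(\frac{\gamma(r)}\gamma-1\Big)\ge\frac{I_{k+1}}{I_k}\ge\Big(\frac{I_k}{I_0}\Big)^{1/k}=\al\gamma\,W_m^{-1/k}.
\]

We apply this to each $\Omega_r$. The positive decreasing function $1/\gamma(r)$ then has derivative at most $-\al W_m(\Omega_r)^{-1/k}$ almost everywhere. By concavity,
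\begin{equation}\label{tangent}
W_m(\Omega_r)\le W_m\,(1+rW_{m-1}/W_m)^m.
\end{equation}
Since $m/k=\al+1$, integration over $(0,\infty)$ gives $\gamma\le W_{m-1}W_m^{1/k-1}$. Using H\"older's inequality once more,
\[
I_1\le I_k^{1/k}I_0^{1-1/k}=\al\gamma W_m^{1-1/k}\le\al W_{m-1}.
\]
This is the claim. In the case of equality, \eqref{tangent} is an identity in $r$, so $W_1^2=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1. The inequality.} Let $I(t)=c_0^{-1}\int_{\{u=t\}}q\s_{k-1}$. The solution of \eqref{P} outside $\{u\le t\}$ is $u/|t|$. By \eqref{div} with $g=q$, and by Lemma \ref{lem-ps},
\[
I'(t)=\frac{k-1}{c_0}\int_{\{u=t\}}\s_k\ge\frac{k-1}{\beta_0|t|}\,I(t).
\]
So $|t|^{(k-1)/\beta_0}I(t)$ is nondecreasing on $[-1,0)$. By Lemma \ref{lem-as} its limit at $0$ is $\al R^{n-k-1}$. Therefore
\[
\int q^{1-k}d\mu=I_1/I_k\le(\al/R)^{1-k},
\]
with equality only for balls. This is \eqref{PM} for $\beta=1-k$. Since $M_\beta$ is nondecreasing in $\beta$, the same holds for all $\beta\ge1-k$.

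\textbf{Step 2. Perturbations of the ball.} The linearized operator at $U$ is a multiple of
\[
\p_r^2+\frac{\al+1}r\p_r+\frac{\al+1}{(n-1)r^2}\Delta_{\Sn}.
\]
Let $\varphi$ be a spherical harmonic with eigenvalue $\lambda>n-1$, such that $\varphi^2$ has mean $1$. Define $\delta>1$ by $\delta(\al+\delta)=\frac{\al+1}{n-1}\lambda$, and put $\omega=\delta-1$. Then $w=U-\al\e r^{-\al-\delta}\varphi$ satisfies $F(D^2w)=O(\e^2r^{-\al-2-2\delta})$. For small $\e$, the component of $\{w=-1\}$ near $\Sn$ bounds a uniformly convex domain $\Omega$.

Let $f_\pm(t)=t\pm C\e^2(|t|^{1+1/\al}-|t|)$. Then $\pm f_\pm''(w)|Dw|^2$ is comparable to $C\e^2r^{-\al-3}$. For large $C$, ellipticity shows that $f_+(w)$ is admissible and that $f_-(w)$ is a supersolution. Thus $f_+(w)\le u\le f_-(w)$, and on $\p\Omega$
\[
q=\al(1+\e\omega\varphi)+O(\e^2),\qquad h=1+\e\varphi+O(\e^2).
\]

Let $\langle\cdot\rangle$ denote the mean with respect to $\s_{k-1}dA$, and let $c=\langle q\rangle/\al$. Minkowski's formula gives $\langle h\rangle=W_{m+1}/W_m$. All the following equalities hold up to $O(\e^3)$. First,
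\begin{align*}
\log\langle q^s\rangle&=s\log(\al c)+\tfrac12s(s-1)\omega^2\e^2,\\
\log\langle hq^s\rangle&=\log\langle h\rangle+\log\langle q^s\rangle+s\omega\e^2.
\end{align*}
Inserting these in Lemma \ref{lem-id} and in the definition of $M_\beta$, we obtain
\begin{align*}
\log c&=-\log(W_{m+1}/W_m)-\big(k\omega^2+(k+1)\omega\big)\e^2,\\
\log\gamma&=\log c+\tfrac1k\log W_m+\tfrac12(k-1)\omega^2\e^2,\\
\log(M_\beta/\al)&=\log c+\tfrac12(\beta+2k-1)\omega^2\e^2.
\end{align*}
By the multilinearity of mixed volumes,
\[
\log W_j=j\log W_1-\binom j2\Big(\frac\lambda{n-1}-1\Big)\e^2,\qquad\frac\lambda{n-1}-1=\frac{\omega(\omega+\al+2)}{\al+1}.
\]
Combining these with $m=k(\al+1)$, we arrive at
\[
\log\frac{RM_\beta}\al=\frac\omega2\Big((\beta+k-1)\,\omega+n-k-1\Big)\e^2+O(\e^3).
\]
If $\beta<1-k$, the right side is negative when we choose first $\lambda$ large and then $\e$ small.
\end{proof}

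\section{Construction of the counterexample}\label{s7}

In this section we prove Theorem \ref{thm3}. We place a thin ridge on the unit sphere. Its cross section is modeled on the fundamental solution in $\R^{k+1}$, and by the Gauss--Bonnet formula it has no effect on $M_{1-k}$ to leading order. A ripple along the ridge then lowers $M_{1-k}$. Put $p=1-\frac1k$.

\subsection{The model}
We use coordinates $y=(y',y_0)\in\R^k\times\R$ and $z\in\mathbb T=\R/(2\pi\xi^{-1}\mathbb Z)$, where $\xi$ is chosen below. Fix $t_0$ large, and let
\[
r=|(y',y_0+t_0)|,\qquad\psi_0=r^p,\qquad G=\{y\in\R^{k+1}:y_0+\psi_0>0\}.
\]
On $G$ we have $r\ge t_0/2$. We modify $\psi_0$ in $\{r<t_0/4\}$ so that it is smooth and positive, with $|D\psi_0|\le\frac14$ everywhere. On $G$, the eigenvalues of $D^2\psi_0$ are $pr^{p-2}(1,\dots,1,-\frac1k)$. This is an elliptic point of $\p\Gamma_k$, and it remains one when zeros are appended. The linearized operator on $G\times\mathbb T$ is a multiple of
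\[
L=\p_r^2+\frac1{kr}\p_r+\frac1{k^2r^2}\Delta_{\mathbb S^k}+\frac{k+1}{2k}\p_z^2.
\]

Let $\s_k^0$ and $q^0$ be the quantities $\s_k$ and $q$ for the function $y_0+\psi_0$. Far out, the principal curvatures of $\p G$ are asymptotic to $pr^{p-2}(1,\dots,1,-\frac1k)$. So there is a ball $B$, centered on $\p G$, on whose closure $\s_k^0<0$. Let $0\le\chi\le1$ be a cutoff supported in $B$ and equal to $1$ at its center.

Let $C^{j,1/2}_\vartheta$ be the space of functions on $\bar G\times\mathbb T$ whose scale invariant $C^{j,1/2}$ norms, on balls of radius $r/2$ in $\bar G\times\R$, are $O(r^\vartheta)$. We have $Lr^p=0$ and $Lr^{p/2}=-\frac{p^2}4r^{p/2-2}$. By the maximum principle and the Schauder estimates, $L$ with zero boundary values is an isomorphism from $C^{4,1/2}_{p/2}$ onto $C^{2,1/2}_{p/2-2}$. For small $\eta\ge0$, the implicit function theorem gives solutions $\psi_\eta$ of $S_k=0$ such that $\psi_\eta-\psi_0\in C^{4,1/2}_{p/2}$ depends smoothly on $\eta$, and
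\[
\psi_\eta=\psi_0+\eta(\chi\cos\xi z-1)\quad\text{on }\p G\times\mathbb T.
\]
The matrices $r^{2-p}D^2\psi_\eta$ stay in a compact set of elliptic points of $\p\Gamma_k$. We extend $\psi_\eta$ to all of $\R^{k+1}\times\mathbb T$, keeping $0<\psi_\eta\le C(1+r)^p$ and $|D\psi_\eta|\le\frac12$. Put $v=y_0+\psi_\eta$. Since $v\le0$ on $\p G\times\mathbb T$, the level sets $\Sigma_t=\{v=t\}$, $t\ge0$, are entire graphs contained in $\bar G\times\mathbb T$.

\begin{lemma}\label{lem-model}
There are $\xi,\eta>0$ such that
\[
\mathcal E:=\int_{\Sigma_0}\big(q-kq^k+(k-1)q^k\,\p_{y_0}v\big)\s_{k-1}>0.
\]
\end{lemma}

\begin{proof}
Let $f=q^{1-k}-k+(k-1)\p_{y_0}v$. Then $f=O(|D\psi_\eta|^2)=O(r^{-2/k})$, and $\mathcal E$ is the flux through $\Sigma_0$ of the field $fT_kDv=O(r^{-k-1/k})$. By \eqref{newton},
\[
\dv(fT_kDv)=(k-1)\big(q\s_k-T_{k+1}(e_0,Dv)\big)=O(r^{-k-1-1/k}).
\]
The field $T_{k+1}e_0=O(r^{-k-1})$ is divergence free, so its flux through each $\Sigma_t$ vanishes. The divergence theorem and the coarea formula give
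\[
\mathcal E=-(k-1)\int_0^\infty\int_{\Sigma_t}\s_k\,dA\,dt.
\]

When $\eta=0$, $\Sigma_t$ is the product of $\mathbb T$ with a rotationally symmetric graph over $\R^k$ whose slope tends to $0$. The total Gauss curvature of this graph is zero. Hence $\mathcal E(0)=0$.

Under a normal speed $\varphi$, the first variation of $\int\s_k$ is $(k+1)\int\s_{k+1}\varphi$. Here $\varphi=-\p_\eta\psi_\eta/q$, and the boundary terms at infinity vanish by the weighted bounds. So
\[
\mathcal E'(\eta)=(k^2-1)\int_{\{v>0\}}\s_{k+1}\,\p_\eta\psi_\eta.
\]
At $\eta=0$ we have $\p_\eta\psi_\eta=g(y)\cos\xi z-1$, where $L(g\cos\xi z)=0$ in $G$ and $g=\chi$ on $\p G$. Since $\s_{k+1}$ is the determinant of the second fundamental form of $\Sigma_t$,
\[
\s_{k+1}=-\eta\,\xi^2\,\frac{\s_k^0}{q^0}\,g\cos\xi z+O(\eta^2r^{-k-3+p/2}).
\]
It follows that
\[
\mathcal E'(\eta)=-(k^2-1)\pi\xi\,\eta\int_G\frac{\s_k^0}{q^0}\,g^2\,dy+o(\eta).
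\]

It remains to make the last integral negative. Let $\varrho\ge0$ be smooth with bounded first and second derivatives, such that $\varrho=0$ on the support of $\chi$ and $\varrho\ge cr$ on $G\setminus B$. For a small $c'>0$ and all $\xi\ge1$, the maximum principle gives $0\le g\le e^{-c'\xi\varrho}$. So the integral over $G\setminus B$ is exponentially small in $\xi$. On the other hand, $|Dg|\le C\xi$ by the Schauder estimates, and hence $\int_{G\cap B}g^2\ge c\,\xi^{-k-1}$. The integral over $G$ is therefore negative for large $\xi$. We fix such a $\xi$ and take $\eta$ small.
\end{proof}

\subsection{Gluing the model to the ball}
Fix $\psi=\psi_\eta$ as in Lemma \ref{lem-model}. Write $x=(x^1,x^2,x^3)\in\R^2\times\R^{n-k-1}\times\R^{k-1}$, and let
\[
\Lambda=\{|x^1|=|x^2|=1/\sqrt2,\ x^3=0\}\subset\Sn.
\]
Near $\Lambda$ define
\[
y'=\Big(\frac{|x^1|-|x^2|}{\sqrt2},\,x^3\Big),\qquad y_0=\frac{U+1}\al,\qquad z=\frac{\arg x^1}{\sqrt2}.
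\]
The gradients of these $k+2$ functions are orthonormal along $\Lambda$.

Let $\e\to0$ through values for which $z/\e$ is well defined in $\mathbb T$. In this subsection we put
\[
d=|(y',y_0+\e t_0)|,\qquad\ell_0=\e^{1/(k+1)},\qquad\ell=\ell_0|\log\e|.
\]
Let $0\le\zeta\le1$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Define
\[
w=U+\al\e\,\zeta(d/\ell)\,\psi(y/\e,z/\e),\qquad\Omega=\{w<-1\}\cup\{0\}.
\]
For small $\e$ we have $x\cdot Dw\ge c>0$ in $B_2\setminus\{0\}$. So $\Omega$ is smooth and strictly starshaped. Since $w\ge U$, we have $\Omega\subset B_1$, and hence $R\le1$.

In $\{d\le2\ell\}\setminus\Omega$ we have $d\ge c\e$, and the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
Dw&=DU+O\big((\e/d)^{1/k}\big),\\
D^2w&=D^2U+\zeta H+O\big((\e/d)^{1/k}\big)+o(1).
\end{aligned}
\end{equation}
Here $H$ is orthogonally equivalent to $\al\e^{-1}D^2\psi$ with zeros appended. Its norm is comparable to $\e^{1/k}d^{-1-1/k}$, and $H/|H|$ stays in a compact set of elliptic points of $\p\Gamma_k$. The term $o(1)$ comes from the cutoff, because $\ell/\ell_0\to\infty$.

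\begin{lemma}\label{lem-glue}
For small $\e$, we have $\kappa\in\Gamma_{k-1}$ and $|Du|=(1+O(\ell))|Dw|$ on $\p\Omega$.
\end{lemma}

\begin{proof}
We claim that, for a fixed large $A$ and all small $\e$,
\begin{equation}\label{pm}
F(D^2w-A\,Dw\otimes Dw)<0<F(D^2w+A\,Dw\otimes Dw)\quad\text{in }\{d\le2\ell\}\setminus\Omega.
\end{equation}
By concavity and homogeneity, $F(M)\le F^{ij}(H)M_{ij}$ for all $M$. Also $F^{ij}(H)H_{ij}=0$, and $(F^{ij}(H))$ is uniformly positive definite. With \eqref{chain}, this gives the first inequality.

For the second, suppose first that $d\le\sqrt\e$. Then $|H|\to\infty$ because $k\ge2$, and linearizing $F$ at $H$ gives the lower bound $cA-C-o(1)$. If $d\ge\sqrt\e$, all errors in \eqref{chain} tend to $0$. The superadditivity of $F$ then gives the lower bound $F(D^2U+A\,DU\otimes DU)-o(1)>0$. This proves \eqref{pm}.

Restricting the second matrix in \eqref{pm} to the tangent plane shows that $\kappa\in\Gamma_{k-1}$. Outside $\{d\le2\ell\}$, $\p\Omega$ coincides with the unit sphere.

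On $\{d\le2\ell\}$ we have $w\le-1+C\ell$. Choose smooth functions $f_\pm$ on $[-1,0]$ which fix both endpoints and satisfy $f_\pm'=1+O(\ell)$, $\pm f_\pm''\ge0$, and $\pm f_\pm''\ge Af_\pm'$ on $[-1,-1+C\ell]$. Outside $\Omega$, the function $f_+(w)$ is admissible and $f_-(w)$ is a supersolution. Hence $f_+(w)\le u\le f_-(w)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thmX}, $u\in C^{1,1}(\R^n\setminus\Omega)$. Put $\hat q=|Du|/\al$ and
\[
\Psi=\big(\hat q-k\hat q^k+(k-1)h\hat q^{k+1}\big)\s_{k-1}.
\]
By Lemma \ref{lem-id},
\begin{equation}\label{last}
\int_{\p\Omega}\Psi=c_0\gamma^k\Big((M_{1-k}/\al)^{1-k}-1\Big).
\end{equation}
We show that this is positive for small $\e$.

Fix a large number $\Upsilon$. After dilation by $1/\e$, the part of $\p\Omega$ in $\{d\le\Upsilon\e\}$ converges in $C^2$ to the model, uniformly along $\Lambda$. By Lemma \ref{lem-glue}, $\hat q\to|Dv|$ and $h\hat q\to\p_{y_0}v$ there. Hence
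\[
\lim_{\Upsilon\to\infty}\ \lim_{\e\to0}\ \frac1\e\int_{\p\Omega\cap\{d\le\Upsilon\e\}}\Psi=\frac{|\Lambda|}{|\mathbb T|}\,\mathcal E>0.
\]

On the rest of $\p\Omega$ we need only a lower bound. Since $0<h\le1$, the arithmetic--geometric mean inequality gives
\[
\Psi\ge k\hat q^k(h^p-1)\s_{k-1}\ge-C(1-h)\s_{k-1}.
\]
The right side vanishes for $d\ge2\ell$. For $d\le2\ell$, the definition of $w$ and \eqref{chain} give
\[
1-h\le C\big(\e^{1/k}d^p+(\e/d)^{2/k}\big),\qquad\s_{k-1}\le C\big(1+\e^{1/k}d^{-1-1/k}\big)^{k-1}.
\]
Also, $\p\Omega\cap\{d\le t\}$ has area at most $Ct^k$. Splitting the integral at $d=\ell_0$, we obtain
\begin{align*}
\int_{\p\Omega\cap\{d>\Upsilon\e\}}(1-h)\s_{k-1}&\le C\int_{\Upsilon\e}^\infty(\e/t)^{1+1/k}dt+C\e^{1/k}\ell^{k+p}\\
&\le C\Upsilon^{-1/k}\e+C\e\,\ell_0|\log\e|^{k+p}.
\end{align*}
So \eqref{last} is positive if we take first $\Upsilon$ large and then $\e$ small.

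Since $1-k<0$ and $R\le1$, we conclude that $M_{1-k}<\al\le\al/R$. As $M_\beta$ is continuous and nondecreasing in $\beta$, the theorem follows.
\end{proof}

\end{document}
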